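\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}

\begin{document}

\title[A short proof of Robin monotonicity]{A short proof of Robin eigenvalue monotonicity along regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Cheng showed that the first Robin eigenvalue of a regular polygon of given area is a strictly decreasing function of the number of sides when the Robin parameter is positive, and a strictly increasing one when it is negative. We give a short proof of this theorem for all $N\ge3$ and all parameters.

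For negative parameters it suffices to restrict a ground state to a smaller triangle. For positive parameters and $N\ge4$, one Rellich identity writes the derivative in the apex angle as a sum of three integrals, and one comparison lemma for the gradient of the ground state shows that all three integrands are nonnegative. No concavity property of the ground state and no corner regularity beyond $H^2$ is used. The equilateral triangle is compared with the square explicitly. The Dirichlet and fixed-perimeter versions follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega\subset\RR^2$ be a bounded Lipschitz domain and let $\alpha\in\RR$. The lowest eigenvalue of $-\Delta$ under the condition $\partial_\nu u+\alpha u=0$ is
\[
 \lambda_1^\alpha(\Omega)=\min_{0\ne v\in H^1(\Omega)}
 \frac{\int_\Omega|\nabla v|^2+\alpha\int_{\partial\Omega}v^2}{\int_\Omega v^2}.
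\]
It tends to the Dirichlet eigenvalue $\lambda_1^D(\Omega)$ as $\alpha\to+\infty$. We denote by $P_{N,A}$ and $Q_{N,L}$ the regular $N$-gons of area $A$ and of perimeter $L$.

The study of such quantities on polygons goes back to P\'olya and Szeg\H{o} \cite{PS}. That $\lambda_1^D(P_{N,A})$ decreases with $N$ was proved by Dahne, G\'omez-Serrano and Pech-Alberich \cite{DGP}. It also follows from the polygonal Faber--Krahn inequality, recently established by Li \cite{Li} and Wang \cite{Wang1}. The analogous monotonicity of torsional rigidity is treated in \cite{GHLZ}, and its Robin version in \cite{GHLY}.

For the Robin eigenvalue, monotonicity for both signs of $\alpha$ is due to Chen and Cheng \cite{CC}. When $\alpha>0$, their formula for the angular derivative contains a boundary term of indefinite sign. They control it through sign conditions on the Hessian of the ground state, a power-concavity theorem, and a series of estimates for one-dimensional kernels. The case $\alpha>0$ is also a consequence of Wang's Robin Faber--Krahn inequality for polygons \cite[Corollary~1.3]{Wang2}, whose long proof likewise involves concavity estimates on triangles. The purpose of this note is to show that first-order information on the ground state is enough.

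\subsection{Main results}
The three statements below are those of \cite{CC}; our contribution is the proof.

\begin{theorem}\label{thm:main}
Fix $A>0$ and $\alpha\in\RR$. The sequence $\bigl(\lambda_1^\alpha(P_{N,A})\bigr)_{N\ge3}$ is strictly decreasing if $\alpha>0$, identically zero if $\alpha=0$, and strictly increasing if $\alpha<0$.
\end{theorem}

The estimate behind the case $\alpha>0$ remains strict in the Dirichlet limit.

\begin{corollary}\label{cor:dirichlet}
The sequence $\bigl(\lambda_1^D(P_{N,A})\bigr)_{N\ge3}$ decreases strictly to the first Dirichlet eigenvalue of the disk of area $A$.
\end{corollary}

\begin{corollary}[Fixed perimeter]\label{cor:perimeter}
Theorem~\ref{thm:main} and Corollary~\ref{cor:dirichlet} hold with $Q_{N,L}$ in place of $P_{N,A}$, the limiting disk now having perimeter $L$.
\end{corollary}

No result of the papers cited above is used. We rely on the simplicity and positivity of ground states, standard elliptic regularity, Hardy's inequality, and Lam\'e's value of $\lambda_1^D$ for the equilateral triangle.

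\subsection{Outline of the proof}
As in \cite{CC}, the polygon is replaced by a right triangle with apex angle $\theta=\pi/N$, and $\theta$ is then allowed to vary continuously. In Section~\ref{sec:branch} we settle $\alpha<0$ by comparing two triangles directly. For $\alpha>0$ and $N\ge4$ we reduce the theorem to the positivity of a quadratic expression $J$ in the ground state $u$.

Section~\ref{sec:polar} rewrites $J$ as a sum of three integrals. The expression $J$, the angular weight $g$, and the identities \eqref{eq:split} and \eqref{eq:rellich} appear, in equivalent form, in \cite[Sections~2--3]{CC}. There they are followed by a second Rellich identity, which leads to the indefinite boundary term. We omit that step and regroup the boundary integrand instead. Its one unfavorable part is then absorbed by the Robin term already present in $J$.

Section~\ref{sec:gradient} supplies the required signs. A single lemma compares $-\nabla\log u$ with explicit vector fields. A linear field gives $\partial_\varphi u\ge0$, a sign obtained differently in \cite[Lemma~4.2]{CC}, and a field built from $\tan$ gives lower bounds for $-u_s$ and $-u_t$. The proof of the lemma adapts an idea of Rohleder \cite{Rohleder}; see also \cite{AR} for mixed boundary conditions. If every side of the domain has a tangent in the first quadrant, then a tangential vector field may be truncated componentwise. Comparing $\nabla\log u$ with a tangent profile is in the spirit of Andrews and Clutterbuck \cite{AC}.

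Section~\ref{sec:final} treats the step from $N=3$ to $N=4$, following \cite[Lemma~7.1]{CC}, and the Dirichlet limit. Section~\ref{sec:perimeter} deals with fixed perimeter.

\section{Reduction to a right triangle and the case \texorpdfstring{$\alpha\le0$}{alpha <= 0}}
\label{sec:branch}

For $h,\ell>0$ let $T(h,\ell)=\{(s,t):0<s<h,\ 0<t<\ell s/h\}$. Let $\lambda^\alpha(h,\ell)$ be its first eigenvalue with the Robin condition on the side $s=h$ and the Neumann condition on the other two sides. Stretching the axes onto $T_*=T(1,1)$ gives
\begin{equation}\label{eq:affine}
 \lambda^\alpha(h,\ell)=\min_{0\ne v\in H^1(T_*)}
 \frac{h^{-2}\int_{T_*}v_s^2+\ell^{-2}\int_{T_*}v_t^2+\alpha h^{-1}\int_0^1v(1,t)^2\dd t}{\int_{T_*}v^2}.
\end{equation}
The ground state of a regular polygon with inradius $h$ and side $2\ell$ has all the symmetries of the polygon. It therefore restricts to a positive eigenfunction on a copy of $T(h,\ell)$, and its eigenvalue is $\lambda^\alpha(h,\ell)$. Consequently $\lambda_1^\alpha(P_{N,A})=\Lambda(\pi/N)$, where for $0<\theta<\pi/2$
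\[
 \Lambda(\theta)=\lambda^\alpha\bigl(h(\theta),\ell(\theta)\bigr),\qquad
 h(\theta)^2=\frac A\pi\,\theta\cot\theta,\qquad
 \ell(\theta)^2=\frac A\pi\,\theta\tan\theta .
\]
Put $c=\sin\theta\cos\theta/\theta$. Then $\cos^2\theta<c<1$ and
\begin{equation}\label{eq:logder}
 \frac{h'}h=-\frac{1-c}{2c\theta}<0,\qquad \frac{\ell'}\ell=\frac{1+c}{2c\theta}>0 .
\end{equation}

\begin{proposition}[Negative parameters]\label{prop:negative}
If $\alpha<0$, $h_1<h_2$ and $\ell_1\ge\ell_2$, then $\lambda^\alpha(h_1,\ell_1)<\lambda^\alpha(h_2,\ell_2)$. In particular, $\Lambda$ is strictly decreasing.
\end{proposition}

\begin{proof}
Let $u$ be the ground state on $T=T(h_2,\ell_2)$ and $\lambda$ its eigenvalue. A constant trial function shows that $\lambda<0$, so $|\nabla u|^2-\lambda u^2>0$ in $T$. The translate $T'=(h_2-h_1,0)+T(h_1,\ell_2)$ is a proper subtriangle of $T$ with the same Robin side $\Gamma$. Hence
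\[
 \int_{T'}\bigl(|\nabla u|^2-\lambda u^2\bigr)+\alpha\int_\Gamma u^2
 <\int_{T}\bigl(|\nabla u|^2-\lambda u^2\bigr)+\alpha\int_\Gamma u^2=0 ,
\]
and so $\lambda^\alpha(h_1,\ell_2)<\lambda$. By \eqref{eq:affine}, $\lambda^\alpha(h_1,\ell_1)\le\lambda^\alpha(h_1,\ell_2)$. The last assertion follows from \eqref{eq:logder}.
\end{proof}

This proves Theorem~\ref{thm:main} for $\alpha<0$. For $\alpha=0$ the ground state is constant and the eigenvalue is zero.

Until the end of Section~\ref{sec:gradient}, assume that $\alpha>0$ and $0<\theta\le\pi/4$. We dilate the triangle to
\[
 D=T(1,q),\qquad q=\tan\theta\le1,
\]
and call its side $s=1$ $\Gamma_R$. With $\beta=\alpha h(\theta)$ and $\mu=\lambda^\beta(1,q)=h(\theta)^2\Lambda(\theta)$, the positive ground state $u$, normalized by $\int_Du^2=1$, satisfies
\begin{equation}\label{eq:pde}
 -\Delta u=\mu u\ \text{ in }D,\qquad \partial_nu+\sigma u=0\ \text{ on }\partial D .
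\end{equation}
Here $n$ is the outer normal, $\sigma=\beta$ on $\Gamma_R$, and $\sigma=0$ on the other two sides. By the variational principle,
\begin{equation}\label{eq:Q}
 \Q[v]:=\int_D\bigl(|\nabla v|^2-\mu v^2\bigr)+\beta\int_{\Gamma_R}v^2\ge0\qquad\text{for }v\in H^1(D),
\end{equation}
with equality only for multiples of $u$.

The function $u$ is smooth and positive on $\overline D$ away from the vertices. Moreover, $u\in H^2(D)$. Indeed, writing $x=(s,t)$, we have $\beta x\cdot n=\sigma$ on $\partial D$. Thus $e^{\beta|x|^2/2}u$ is an $H^1$ function with Laplacian in $L^2$ and zero Neumann data. On a bounded convex domain every such function lies in $H^2$ \cite[Theorem~3.2.1.3]{Grisvard}.

Define
\begin{equation}\label{eq:J}
 J=(1-c)Y-(1+c)X+\frac{1-c}2\beta B,\qquad
 X=\int_Du_t^2,\quad Y=\int_Du_s^2,\quad B=\int_{\Gamma_R}u^2 .
\end{equation}

\begin{lemma}[Reduction to the sign of $J$]\label{lem:reduction}
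If $J>0$ for every $\theta\in(0,\pi/4]$, then $\Lambda$ is strictly increasing on $(0,\pi/4]$.
\end{lemma}

\begin{proof}
Fix $\theta$, and use $v(s,t)=u(s,qt)$ in \eqref{eq:affine} at another angle $\vartheta$. This gives
\[
 h(\theta)^2\Lambda(\vartheta)\le E(\vartheta):=\frac{h(\theta)^2}{h(\vartheta)^2}Y+\frac{\ell(\theta)^2}{\ell(\vartheta)^2}X+\frac{h(\theta)}{h(\vartheta)}\beta B ,
\]
with equality at $\vartheta=\theta$. By \eqref{eq:logder}, $E'(\theta)=J/(c\theta)>0$. So $\Lambda(\vartheta)<\Lambda(\theta)$ for $\vartheta$ slightly smaller than $\theta$. Also $\Lambda$ is continuous, because the three terms in the numerator of \eqref{eq:affine} are nonnegative and their coefficients are positive and continuous. On any interval $[\theta_1,\theta_2]\subset(0,\pi/4]$, therefore, $\Lambda$ attains its minimum at $\theta_1$ and nowhere else.
\end{proof}

\section{A Rellich identity for the derivative form}
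\label{sec:polar}

Let $(r,\varphi)$ be polar coordinates about the origin, and set
\[
 \Rr=-\partial_ru,\qquad W=\partial_\varphi u=su_t-tu_s,\qquad \Ss=W/r .
\]
Then
\begin{equation}\label{eq:RS}
 \Rr=-u_s\cos\varphi-u_t\sin\varphi,\qquad \Ss=-u_s\sin\varphi+u_t\cos\varphi .
\end{equation}
The weight $g(\varphi)=\sin\varphi\cos\varphi-c\varphi$ is concave on $[0,\theta]$ and vanishes at both ends. Since $\varphi\ge\sin\varphi\cos\varphi$ and $1-c\le\sin^2\theta$, it satisfies
\begin{equation}\label{eq:g}
 0\le g(\varphi)\le\sin^2\theta\,\sin\varphi\cos\varphi\qquad(0\le\varphi\le\theta).
\end{equation}
On $\Gamma_R$ we have $\varphi=\arctan t$ and $r^2=1+t^2$, and we write
\[
 G(t)=(1+t^2)\,g(\arctan t)=t-c(1+t^2)\arctan t\ge0 .
\]

\begin{proposition}[Three-term identity]\label{prop:identity}
With $\Theta=\Rr\sin2\varphi-c\Ss-\mu gru$,
\begin{equation}\label{eq:identity}
 J=2\int_D\Ss\,\Theta+\int_{\Gamma_R}G\,\Rr\Ss\dd t+c\beta\int_{\Gamma_R}u^2\,t\arctan t\dd t .
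\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:RS}, $u_s^2-u_t^2=(\Rr^2-\Ss^2)\cos2\varphi+2\Rr\Ss\sin2\varphi$. As $g'=\cos2\varphi-c$, it follows that
\begin{equation}\label{eq:split}
 J=\int_Dg'(\Rr^2-\Ss^2)+2\int_D\Ss\,(\Rr\sin2\varphi-c\Ss)+\frac{1-c}2\beta B .
\end{equation}
The vector field $Z=g(\varphi)(-t,s)$ is Lipschitz, has divergence $g'$, and vanishes on the two Neumann sides. Hence $gW=Z\cdot\nabla u\in H^1(D)$, and testing \eqref{eq:pde} with this function gives
\[
 \mu\int_DguW=\int_D\Bigl(g'\Ss^2+\tfrac12Z\cdot\nabla|\nabla u|^2\Bigr)-\int_{\Gamma_R}gu_sW\dd t .
\]
We apply the divergence theorem to $|\nabla u|^2Z\in W^{1,1}(D)$, noting that $Z\cdot n=-gt$ on $\Gamma_R$. The result is
\begin{equation}\label{eq:rellich}
 \int_Dg'(\Rr^2-\Ss^2)=-2\mu\int_Dgru\,\Ss-\int_{\Gamma_R}g\bigl(2u_sW+t|\nabla u|^2\bigr)\dd t .
\end{equation}
On $\Gamma_R$ we have $r\Ss=W=u_t-tu_s$ and $r\Rr=-u_s-tu_t$, so
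\[
 -2u_sW-t|\nabla u|^2=t(u_s^2-u_t^2)-2u_su_t=(1+t^2)(\Rr\Ss-u_su_t).
\]
The boundary term in \eqref{eq:rellich}, with its sign, is thus $\int_{\Gamma_R}G(\Rr\Ss-u_su_t)\dd t$. Finally, $u_s=-\beta u$ on $\Gamma_R$, $G(0)=G(q)=0$, and $G'=1-c-2ct\arctan t$. Therefore
\[
 -\int_{\Gamma_R}Gu_su_t\dd t=-\frac\beta2\int_{\Gamma_R}G'u^2\dd t
 =-\frac{1-c}2\beta B+c\beta\int_{\Gamma_R}u^2\,t\arctan t\dd t .
\]
When these formulas are inserted into \eqref{eq:split}, the terms in $B$ cancel and \eqref{eq:identity} remains.
\end{proof}

It is now enough to show that $\Rr$, $\Ss$ and $\Theta$ are nonnegative.

\section{Gradient comparison and the sign of the derivative (\texorpdfstring{$N\ge4$}{N >= 4})}
\label{sec:gradient}

\begin{lemma}[Gradient comparison]\label{lem:comparison}
Let $f\in C^\infty[0,1]$ satisfy $f(0)=0$, $f(1)=\beta$ and $f'>0$. Put
\[
 F(s,t)=\bigl(f(s),\,qf(t/q)\bigr),\qquad V=\operatorname{div}F-|F|^2 .
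\]
If $V_s,V_t\le0$ in $D$, then both components of $\nabla u+uF$ are nonnegative. If $V_s,V_t\ge0$ in $D$, then both are nonpositive.
\end{lemma}

\begin{proof}
Let $\xi=\pm(\nabla u+uF)\in H^1(D;\RR^2)$, with the upper sign in the first case and the lower sign in the second. We must show that $\zeta_i=\min(\xi_i,0)$ vanishes for $i=1,2$. Each $F_i$ depends only on the $i$th variable, so \eqref{eq:pde} gives
\begin{equation}\label{eq:xi}
 -\Delta\xi_i-\mu\xi_i+2(\partial_iF_i)\,\xi_i=\mp u\,\partial_iV\ge0\qquad\text{in }D .
\end{equation}

Consider an open side of $D$, and choose its unit tangent $\tau$ with nonnegative components: $\tau$ is $(1,0)$, $(0,1)$ or $(\cos\theta,\sin\theta)$. On this side $F\cdot n=\sigma$, and hence $\xi\cdot n=0$. Thus $\xi=(\xi\cdot\tau)\tau$, and the choice of $\tau$ yields $\zeta=\min(\xi\cdot\tau,0)\,\tau$. Since $F$ is a gradient and $\sigma$ is constant on the side, $\partial_n(F\cdot\tau)=\partial_\tau(F\cdot n)=0$. Consequently
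\[
 (\partial_n+\sigma)(\xi\cdot\tau)=\pm\bigl(\partial_\tau+F\cdot\tau\bigr)(\partial_nu+\sigma u)=0 ,
\]
and so $\zeta\cdot\partial_n\xi=-\sigma|\zeta|^2$ on each open side.

Let $\eta\ge0$ be Lipschitz and zero near the vertices. Multiplying \eqref{eq:xi} by $\eta\zeta_i\le0$, integrating by parts and summing over $i$, we find
\[
 \sum_{i=1}^2\int_D\Bigl(\nabla\xi_i\cdot\nabla(\eta\zeta_i)+(2\partial_iF_i-\mu)\,\eta\zeta_i^2\Bigr)+\beta\int_{\Gamma_R}\eta|\zeta|^2\le0 .
\]
Let $d$ be the distance to the set of vertices. Take $\eta=0$ for $d\le\varepsilon^2$, $\eta=1$ for $d\ge\varepsilon$, and $\eta$ affine in $\log d$ in between. Then $|\nabla\eta|\le2/(d\,|\log d|)$. By the planar Hardy inequality, $z/(d\log d)$ is square integrable near the vertices for every $z\in H^1(D)$. Hence $\eta\zeta_i\to\zeta_i$ in $H^1(D)$ as $\varepsilon\to0$, and in the limit
\[
 \sum_{i=1}^2\Bigl(\Q[\zeta_i]+2\int_D(\partial_iF_i)\,\zeta_i^2\Bigr)\le0 .
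\]
Since $\Q\ge0$ and $\partial_iF_i>0$, this forces $\zeta=0$.
\end{proof}

Let $\kappa\in(0,\pi/2)$ be defined by $\kappa\tan\kappa=\beta$.

\begin{corollary}[Signs of the gradient]\label{cor:signs}
In $D$,
\[
 W\ge0,\qquad -u_s\ge\kappa^2su,\qquad -u_t\ge\kappa^2tu .
\]
\end{corollary}

\begin{proof}
First take $f(s)=\beta s$. Then $V=2\beta-\beta^2(s^2+t^2)$, and Lemma~\ref{lem:comparison} gives $u_t+\beta tu\ge0$. On $\Gamma_R$ this says that $W\ge0$, while $W=0$ on the Neumann sides. So $\min(W,0)\in H^1_0(D)$. Testing $-\Delta W=\mu W$ with this function gives $\Q[\min(W,0)]=0$. By \eqref{eq:Q} it is a multiple of $u$, and it vanishes on $\Gamma_R$, so it is zero.

Next take $f(s)=\kappa\tan\kappa s$, for which $f'=\kappa^2+f^2$. Then $V=2\kappa^2+(1-q^2)f(t/q)^2$. This is nondecreasing in $t$ because $q\le1$, and it does not depend on $s$. Lemma~\ref{lem:comparison} gives $-u_s\ge uf(s)$ and $-u_t\ge uqf(t/q)$. It remains to note that $f(s)\ge\kappa^2s$.
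\end{proof}

\begin{proposition}[Positive parameters, $N\ge4$]\label{prop:positive}
For $\alpha>0$ and $0<\theta\le\pi/4$,
\begin{equation}\label{eq:Jlower}
 J\ge2\kappa^2\sin^2\theta\int_DuW\sin2\varphi+c\beta\int_{\Gamma_R}u^2\,t\arctan t\dd t>0 .
\end{equation}
Hence $\lambda_1^\alpha(P_{N+1,A})<\lambda_1^\alpha(P_{N,A})$ whenever $N\ge4$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:signs} and \eqref{eq:RS} give $\Rr\ge0$ and $\Ss\ge0$ in $D$, and by continuity on $\Gamma_R$. They also give
\begin{align*}
 \Rr\sin2\varphi-c\Ss
 &=(-u_s)\sin\varphi\,(2\cos^2\varphi-c)+(-u_t)\cos\varphi\,(2\sin^2\varphi+c)\\
 &\ge\kappa^2ru\sin2\varphi ,
\end{align*}
where we used $2\cos^2\varphi\ge1>c$. The ground state for $\lambda^\beta(1,1)$ is $\cos\kappa s\cos\kappa t$. So \eqref{eq:affine} and $q\le1$ imply
\[
 \mu=\lambda^\beta(1,q)\le q^{-2}\lambda^\beta(1,1)=2\kappa^2\cot^2\theta .
\]
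Together with \eqref{eq:g}, this yields $\mu g\le\kappa^2\cos^2\theta\sin2\varphi$. Therefore
\[
 \Theta\ge\kappa^2\sin^2\theta\;ru\sin2\varphi\ge0 ,
\]
and \eqref{eq:Jlower} follows from \eqref{eq:identity}. Lemma~\ref{lem:reduction} gives the last assertion.
\end{proof}

\section{The step from the triangle to the square, and the Dirichlet case}
\label{sec:final}

Let $\rho=3^{-3/4}\sqrt A$ be the inradius of $P_{3,A}$. We use Lam\'e's formula $\lambda_1^D(P_{3,A})=4\pi^2/(9\rho^2)$. The Robin eigenfunction below is due to McCartin \cite{McCartin,RW}, and the comparison with the square is that of \cite[Lemma~7.1]{CC}. We include the details, identifying the ground state by a maximum principle rather than by continuation in $\alpha$.

\begin{lemma}[Positive parameters, $N=3$]\label{lem:triangle}
If $\alpha>0$, then $\lambda_1^\alpha(P_{4,A})<\lambda_1^\alpha(P_{3,A})$.
\end{lemma}

\begin{proof}
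The function
\[
 \Phi(k)=\arctan\frac\alpha k+\arctan\frac{2\alpha}k-\frac32\rho k
\]
decreases strictly from $\pi$ to $-\infty$ on $(0,\infty)$. Let $k$ be its zero, and put $\psi_j=\arctan(j\alpha/k)$ for $j=1,2$. Then $\frac32\rho k=\psi_1+\psi_2<\pi$, so $k^2<\lambda_1^D(P_{3,A})$.

Center the triangle at the origin, let $n_1,n_2,n_3$ be its outer unit normals, and define
\[
 w(x)=\sum_{j=1}^3\cos\bigl(k(n_j\cdot x-\rho)+\psi_1\bigr),\qquad\text{so that }-\Delta w=k^2w .
\]
Along any side the three phases are $\psi_1$ and $-\psi_2\pm z$, with $|z|\le\frac32\rho k=\psi_1+\psi_2$. Since $k\tan\psi_j=j\alpha$, on that side
\[
 w=\cos\psi_1+2\cos\psi_2\cos z,\qquad
 \partial_\nu w=-k\sin\psi_1-k\sin\psi_2\cos z=-\alpha w ,
\]
and
\[
 w\ge\cos\psi_1+2\cos\psi_2\cos(\psi_1+\psi_2)=3\cos\psi_1\cos^2\psi_2>0 .
\]
Thus $w_-=\min(w,0)$ lies in $H^1_0$ and satisfies $\int|\nabla w_-|^2=k^2\int w_-^2$. As $k^2<\lambda_1^D(P_{3,A})$, it vanishes. So $w$ is a nonnegative Robin eigenfunction, and $\lambda_1^\alpha(P_{3,A})=k^2$.

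For the square, separation of variables gives $\lambda_1^\alpha(P_{4,A})=m^2$, where $m>0$ solves $\arctan(\sqrt2\alpha/m)=m\sqrt A/(2\sqrt2)$. The inequality $1/a+1/b\ge4/(a+b)$ for $a,b>0$ shows that
\[
 \frac1{1+y^2}+\frac2{1+4y^2}\ge\frac8{3(1+2y^2)} .
\]
Integrating over $0<y<\alpha/m$, we obtain
\[
 \arctan\frac\alpha m+\arctan\frac{2\alpha}m\ge\frac{4\sqrt2}3\arctan\frac{\sqrt2\alpha}m=\frac23m\sqrt A>\frac32\rho m .
\]
The last step is $3^{3/4}>9/4$, that is, $256>243$. Hence $\Phi(m)>0$ and $m<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\alpha\le0$ was settled in Section~\ref{sec:branch}. For $\alpha>0$, Lemma~\ref{lem:triangle} covers $N=3$ and Proposition~\ref{prop:positive} covers $N\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
For $N=3$ we have $\lambda_1^D(P_{3,A})=4\pi^2/(\sqrt3A)>2\pi^2/A=\lambda_1^D(P_{4,A})$.

For $N\ge4$, fix $\theta\le\pi/4$. Let $u_\infty$ be the normalized positive ground state on $D$ with the Dirichlet condition on $\Gamma_R$ and the Neumann condition elsewhere, and let $\mu_\infty$ be its eigenvalue. For every $\beta>0$ we have $X+Y+\beta B=\mu\le\mu_\infty$. So any weak $H^1$ limit point $v$ of $u$ as $\beta\to\infty$ is nonnegative, normalized and zero on $\Gamma_R$. Along the corresponding sequence,
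\[
 \mu_\infty\le\int_D|\nabla v|^2\le\liminf\,(X+Y)\le\mu_\infty .
\]
It follows that $u\to u_\infty$ strongly in $H^1(D)$ and $\beta B\to0$. In particular $\partial_\varphi u_\infty\ge0$. Since $\kappa\to\pi/2$, \eqref{eq:Jlower} gives
\[
 (1-c)\int_D(\partial_su_\infty)^2-(1+c)\int_D(\partial_tu_\infty)^2
 \ge\frac{\pi^2}2\sin^2\theta\int_Du_\infty\,\partial_\varphi u_\infty\,\sin2\varphi .
\]
The right side is positive. Otherwise $u_\infty$ would be radial, and being zero on $\Gamma_R$ it would vanish on $D\cap\{r>1\}$. The proof of Lemma~\ref{lem:reduction}, with the boundary term deleted, now gives strict monotonicity for $N\ge4$.

The limit follows from domain monotonicity, since the inradius and the circumradius of $P_{N,A}$ both tend to $\sqrt{A/\pi}$.
\end{proof}

\section{Polygons of fixed perimeter}
\label{sec:perimeter}

\begin{proof}[Proof of Corollary~\ref{cor:perimeter}]
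With $\theta=\pi/N$, the polygon $Q_{N,L}$ has inradius $h=L\theta\cot\theta/(2\pi)$ and half-side $\ell=L\theta/(2\pi)$. As $N$ grows, $h$ increases strictly and $\ell$ decreases. Proposition~\ref{prop:negative} therefore covers $\alpha<0$, and $\alpha=0$ is trivial.

The area $A_N=Lh/2$ of $Q_{N,L}$ increases to $L^2/(4\pi)$, so $Q_{N+1,L}$ is an enlarged copy of $P_{N+1,A_N}$. For $\alpha>0$, enlargement does not raise the eigenvalue, by \eqref{eq:affine}. Theorem~\ref{thm:main} then gives
\[
 \lambda_1^\alpha(Q_{N+1,L})\le\lambda_1^\alpha(P_{N+1,A_N})<\lambda_1^\alpha(P_{N,A_N})=\lambda_1^\alpha(Q_{N,L}).
\]
The Dirichlet assertions follow from $\lambda_1^D(Q_{N,L})=\lambda_1^D(P_{N,1})/A_N$ and Corollary~\ref{cor:dirichlet}.
\end{proof}

\section*{Declaration of generative AI use}
This note, including its proofs, was written by a large language model. No step depends on a machine computation.

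\end{document}
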